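\documentclass{amsart}
\usepackage{amsfonts, amsmath, amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newcommand{\F}{{\mathbb F}}
\newcommand{\Per}{{\rm Per}}
\newcommand{\AGamL}{{\rm A\Gamma L}}

\begin{document}

\title[Short Proofs for the Affinity of a Permutation]{Short Proofs for the Extreme Affinities of\\ a Permutation of a Finite Vector Space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The $k$-affinity of a permutation of $\F_q^n$ counts the $k$-flats whose images are again flats. Clark, Hou and Mihailovs showed that, with few exceptions, it can be $0$. They also showed that its second largest value is that of a transposition when $q=2$, $k=2$ and when $q\ge3$, $k=1$. We give short proofs of these theorems, including the descriptions of the extremal permutations. The proofs use neither induction on the dimension nor computer search. They also yield two improvements for $q\ge 3$: one explicit permutation has $k$-affinity $0$ for all $1\le k\le n-1$, and the extremal permutations for $k=1$ are determined in the case $n=2$, $q>3$, which Clark, Hou and Mihailovs left open.
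\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

By the fundamental theorem of affine geometry (see \cite{ST}), if $n\ge2$ and $q\ge3$, a permutation of $\F_q^n$ which maps every line onto a line is semi-affine. In other words, it is an invertible affine mapping composed with a field automorphism acting on the coordinates. One may ask how many lines a permutation can preserve without being semi-affine, and how few it can preserve. The same questions arise for $k$-flats, the cosets of $k$-dimensional subspaces.

We write $\Per(\F_q^n)$ for the symmetric group on $\F_q^n$ and $\AGamL(n,\F_q)$ for its subgroup of semi-affine permutations. For $q=2$ this subgroup is the affine group.

\begin{defn}
Let $f\in\Per(\F_q^n)$. A flat $X$ is \emph{good} for $f$ if $f(X)$ is a flat, and \emph{bad} otherwise. The numbers of good and bad $k$-flats are denoted by $k\text{-affinity}(f)$ and $k\text{-coaffinity}(f)$, respectively.
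\end{defn}

These numbers were introduced by Clark, Hou and Mihailovs \cite{CHM}, following work of Hou \cite{Hou} on $q=k=2$. Their paper has two main results. The first is the existence of permutations of $k$-affinity $0$ \cite[Theorem 2.1]{CHM}. The second is the proof of their Threshold Conjecture for $q=2$, $k=2$ and for $q\ge3$, $k=1$ \cite[Theorems 7.2, 8.1, 8.2, 8.4]{CHM}. For $q=2$, Kolomeec \cite{Kol} has since estimated how many permutations have $k$-affinity $0$. Kolomeec and Bykov \cite{KB} determined the good flats of inversion in a finite field, and \cite{RSPK} treats mappings which need not be bijective. We know of no proof of the threshold theorems other than the one in \cite{CHM}.

We reprove both main results. Section 2 deals with affinity $0$. An explicit permutation and a comparison of two products take the place of the estimates in \cite[Section 3]{CHM} and of the computer search for $q=3$. The threshold theorem is stated in Section 3. In Section 4 we prove it for $q=2$ by examining one coordinate of $f$ at a time. In Section 5 we prove it for $q\ge3$ by counting the bad lines which meet one of two parallel bad lines. This count replaces the induction over configurations of three hyperplanes in \cite{CHM}, and it covers all $q\ge3$ and $n\ge2$ at once.

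No result of \cite{CHM} is assumed. The only theorem we quote is the fundamental theorem above, and it serves only to translate ``no bad line'' into ``semi-affine''.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{When Every $k$-Flat Is Bad}

The last part of the following theorem contains parts (iii) -- (v) of \cite[Theorem 2.1]{CHM}.

\begin{thm}\label{zero}
In each of the following cases, some $f\in\Per(\F_q^n)$ has $k$-affinity $0$ for all the indicated $k$ simultaneously:
\begin{enumerate}
\item[(i)] $q=2$, $n\ge3$ odd, $k=2$;
\item[(ii)] $q=2$, $n\ge4$, $3\le k\le n-1$;
\item[(iii)] $q\ge3$, $n\ge2$, $1\le k\le n-1$.
\end{enumerate}
\end{thm}

Part (i) is classical; see \cite{Nyb}. For (ii) we average over all permutations, as in \cite{CHM}, and only the estimate is different.

\begin{proof}[Proof of Theorem~\ref{zero} (i)]
For odd $n$, the mapping $x\mapsto x^3$ permutes $\F_{2^n}$. The $2$-flats are the $4$-element sets with sum $0$, and for distinct $x,y,z$,
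\[
x^3+y^3+z^3+(x+y+z)^3=(x+y)(y+z)(z+x)\ne0.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{zero} (ii)]
Put $N=2^n$, $K=2^k$ and $\rho_j=(N-j)/(K-j)$, so that $1<\rho_0<\rho_1<\dots<\rho_{K-1}$. The number of $K$-element subsets of $\F_2^n$ is $\rho_0\rho_1\cdots\rho_{K-1}$. Counting ordered affine bases shows that the number of $k$-flats is $\prod_{j\in J}\rho_j$, where $J=\{0,1,2,4,\dots,K/2\}$. Hence the mean $k$-affinity of a permutation is
\[
E_k=\frac{\bigl(\prod_{j\in J}\rho_j\bigr)^2}{\rho_0\rho_1\cdots\rho_{K-1}}
=\frac{\prod_{j\in J}\rho_j}{\prod_{j\notin J}\rho_j}.
\]
Match the indices $1,2,4$ with $3,5,6$, and each $j\ge 8$ in $J$ with $j+1$. Every nonzero index in $J$ now has its own larger partner outside $J\cup\{K-1\}$. Since $K\le N/2$, it follows that
\[
E_k\le\frac{\rho_0}{\rho_{K-1}}=\frac{N}{K(N-K+1)}<\frac2K .
\]
Thus $\sum_{k=3}^{n-1}E_k<\frac12$, and some permutation has no good flat in any of these dimensions.
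\end{proof}

Call a function with values in $\F_q$ \emph{balanced} if its $q$ fibers have equal size. On any flat, an affine function is constant or balanced. If $q\ge3$, the elements of $\F_q$ sum to $0$, and hence so do the values of any constant or balanced function on $\F_q^m$, $m\ge1$.

\begin{proof}[Proof of Theorem~\ref{zero} (iii)]
Choose $c\in\F_q\setminus\{0,1\}$. Let $u(0)=c$ and $u(t)=1$ for $t\in\F_q\setminus\{0\}$. Then $u$ never vanishes, and its values sum to $c-1\ne0$. Define
\[
f(x_1,\dots,x_n)=\bigl(x_1+u(y_n),\,y_2,\dots,y_n\bigr),
\qquad y_i=x_i+u(x_1)\cdots u(x_{i-1}).
\]
This is a permutation, because $x_1,x_2,\dots,x_n$ can be recovered in turn. Suppose that $X$ is a good flat with $1\le\dim X\le n-1$. Then every coordinate of $f$ is constant or balanced on $X$. Let $x_j$ be the first variable which is not constant on $X$.

{\bf Case 1}. The projection $(x_j,\dots,x_n)$ maps $X$ onto $\F_q^{n-j+1}$. Then $j>1$ since $X\ne\F_q^n$. So $x_1$ is constant on $X$, while $y_n$ takes every value. The first coordinate of $f$ therefore takes exactly two values on $X$, which is impossible for $q\ge3$.

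{\bf Case 2}. Otherwise, let $i>j$ be the least index such that $(x_j,\dots,x_i)$ does not map $X$ onto $\F_q^{i-j+1}$. On $X$, the vector $t=(x_j,\dots,x_{i-1})$ takes all values in $\F_q^{i-j}$ equally often, and $x_i=\ell(t)$ for an affine function $\ell$. Hence, on $X$,
\[
y_i=\ell(t)+\gamma\,u(x_j)\cdots u(x_{i-1})
\]
with a constant $\gamma\ne0$. The sum of this expression over $t\in\F_q^{i-j}$ is $\gamma(c-1)^{i-j}\ne0$. So it is neither constant nor balanced, a contradiction.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Threshold Theorem for $k$-Affinity}

From now on, either $k=2$, $q=2$, $n\ge3$, or $k=1$, $q\ge3$, $n\ge2$. Put $N=q^n$ and let $r=(N-1)/(q-1)$ be the number of lines through a point. For distinct points $x,y$, let $S(x,y)$ be the set of $k$-flats containing exactly one of them. Its size is
\[
T=2q^k\genfrac{[}{]}{0pt}{0}{n-1}{k}_q=
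\begin{cases}
\frac13(N-2)(N-4)&\text{if } k=2,\ q=2,\\[2pt]
2(r-1)&\text{if } k=1,\ q\ge3.
\end{cases}
\]
(For $q=2$, one point lies on $(N-1)(N-2)/6$ two-dimensional flats, and two points lie on $(N-2)/2$ of them.)

Let $\tau$ be the transposition of $x$ and $y$. It maps each $k$-flat outside $S(x,y)$ onto itself. Consequently, for every permutation $f$,
\begin{equation}\label{same}
\text{$f$ and $f\circ\tau$ have the same bad $k$-flats outside $S(x,y)$.}
\end{equation}
In a member of $S(x,y)$, the transposition replaces exactly one point, and the other points still span the flat. So the bad $k$-flats of $\tau$ are precisely the $T$ members of $S(x,y)$, as observed in \cite[Lemma 6.1]{CHM}.

\begin{thm}\label{main}
Let $k=2$, $q=2$, $n\ge3$, or let $k=1$, $q\ge3$, $n\ge2$. Every $f\in\Per(\F_q^n)\setminus\AGamL(n,\F_q)$ satisfies
\[
k\text{\rm-coaffinity}(f)\ge T,
\]
with equality exactly when $f=\alpha\circ\tau$ for some $\alpha\in\AGamL(n,\F_q)$ and some transposition $\tau$.
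\end{thm}

All transpositions are conjugate under $\AGamL(n,\F_q)$. The permutations $\alpha\circ\tau$ therefore make up the double coset of any one transposition, which is how equality is described in \cite{CHM}. Since $\alpha\circ\tau$ has the same bad flats as $\tau$, it attains the bound. It remains to prove the bound and to show that no other permutation attains it.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proof of the Threshold Theorem for $k=2$, $q=2$}

For $g:\F_2^n\to\F_2$, call a $2$-flat \emph{odd} if the values of $g$ on it sum to $1$, and let $\nu(g)$ be the number of odd flats. Thus $\nu(g)=0$ if and only if $g$ is affine. A $2$-flat is bad for a permutation $f$ if and only if it is odd for some coordinate of $f$.

The next lemma is standard. The fourth moment identity behind it appears in \cite[Section 7]{CHM} and \cite{Kas}. Bounding a moment by the largest Fourier coefficient is the method of \cite{BCHKS}.

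\begin{lem}\label{fourier}
If $\delta$ is the Hamming distance from $g$ to the nearest affine function, then $\delta\le N/2$ and $\nu(g)\ge N\delta(N-\delta)/12$.
\end{lem}

\begin{proof}
Let $\hat g(a)=\sum_x(-1)^{g(x)+\langle a,x\rangle}$. Then $\max_a|\hat g(a)|=N-2\delta$, so $\delta\le N/2$. Orthogonality of characters gives $\sum_a\hat g(a)^2=N^2$ and
\[
\sum_a\hat g(a)^4=N\sum_{x+y+z+w=0}(-1)^{g(x)+g(y)+g(z)+g(w)}=N\bigl(N^3-48\nu(g)\bigr),
\]
since the negative terms come from the $24$ orderings of each odd flat. Hence $N(N^3-48\nu(g))\le N^2(N-2\delta)^2$, which is the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main} for $q=2$]
Let $g$ be any non-affine coordinate of $f$. It takes the value $1$ at $N/2$ points, an even number. Affine functions also take the value $1$ an even number of times, so $\delta$ is even. If $\delta\ge4$, Lemma~\ref{fourier} gives
\[
\nu(g)\ge \tfrac13N(N-4)>T.
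\]
If $\delta=2$, then $g$ is an affine function plus the indicator $\chi$ of a pair $\{x,y\}$, and its odd flats are the $T$ members of $S(x,y)$. In both cases $\nu(g)\ge T$, which proves the bound.

Suppose that $f$ has exactly $T$ bad $2$-flats. Then $\delta=2$ and the set of bad $2$-flats is $S(x,y)$. Every non-affine coordinate $h$ of $f$ has at least $T$ odd flats, all of them bad. So $h$ and $\chi$ have the same odd flats, and $h+\chi$ is affine. It follows that $f$ agrees with an affine mapping $\alpha$ outside $\{x,y\}$. The image of $\alpha$ is a flat with at least $N-2>N/2$ points, so $\alpha$ is invertible. Then $\alpha^{-1}\circ f$ fixes every point other than $x$ and $y$. As it is not the identity, it is a transposition.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proof of the Threshold Theorem for $k=1$, $q>2$}

In this section $q\ge3$, and in the lemmas $f$ is an arbitrary permutation of $\F_q^n$. A \emph{plane} is a $2$-flat. Two lines \emph{cross} if they have exactly one common point. We first give two criteria for a flat to be good, then count bad lines within a plane, and finally add the counts over the planes through two parallel lines.

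\begin{lem}\label{class}
Let a good flat $X$ be partitioned into parallel $d$-flats. If all but possibly one of them are good, then all are good.
\end{lem}

\begin{proof}
Let $R$ be the image of the remaining $d$-flat. Choose coordinates so that $f(X)=\F_q^m$ and $0\in R$. Let $\lambda$ be a nonzero linear form on $\F_q^m$. On $\F_q^m$, and on every $d$-flat, the sizes of the $q$ fibers of $\lambda$ are congruent to one another modulo $q^d$. By subtraction the same holds on $R$. Since $|R|=q^d$, the form $\lambda$ is constant or balanced on $R$.

Let $U$ be the linear span of $R$. A nonzero linear form on $U$ is not constant on $R$, so it is balanced there. Counting in two ways the pairs $(\lambda,x)$, where $\lambda$ is a linear form on $U$, $x\in R$ and $\lambda(x)\ne0$, we get
\[
(|U|-1)\,|R|\,(1-1/q)=(|R|-1)\,|U|\,(1-1/q).
\]
Hence $|R|=|U|$, that is, $R=U$.
\end{proof}

\begin{lem}\label{plane}
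If a plane $P$ contains $q$ parallel good lines and more than $q$ further good lines, then $P$ is good.
\end{lem}

\begin{proof}
Let $D,D'$ be any two of the $q$ parallel lines, and let $D''$ be a third. Two of the further good lines, say $M$ and $M'$, cross $D''$ at the same point. They meet $D$ in two distinct points, and likewise $D'$. So the plane spanned by the crossing lines $f(M)$ and $f(M')$ contains $f(D)$ and $f(D')$. These two lines are disjoint, hence parallel. Thus $f(P)$ is the union of $q$ parallel lines which all cross $f(M)$, and this union is a plane.
\end{proof}

\begin{lem}\label{cross}
Let $L$ be a bad line in a plane $P$.
\begin{enumerate}
\item[(i)] If $P$ is good, every point of $L$ lies on another bad line of $P$.
\item[(ii)] Whether or not $P$ is good, at least $q$ bad lines of $P$ cross $L$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Let $z\in L$. If the other $q$ lines of $P$ through $z$ were good, their images would be $q$ of the $q+1$ lines of $f(P)$ through $f(z)$, and $f(L)$ would be the last one.

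(ii) By (i), we may assume that $P$ is bad. The $q^2$ lines of $P$ which cross $L$ form $q$ parallel classes. If each class contains a bad line, we are done. Otherwise one class consists of good lines, and by Lemma~\ref{plane} at most $q$ further lines are good. This leaves at least $q^2-2q\ge q$ bad lines crossing $L$.
\end{proof}

\begin{lem}\label{twoq}
A good plane $P$ which contains a bad line contains at least $2q$ of them. If it contains exactly $2q$, there is a transposition $\tau$ of two points of $P$ such that $f\circ\tau$ has no bad line in $P$.
\end{lem}

\begin{proof}
We consider only lines of $P$. Let $L_1$ be bad, and assume that there are at most $2q$ bad lines. The $q$ points of $L_1$ cannot each lie on two other bad lines. By Lemma~\ref{cross} (i), some $z\in L_1$ therefore lies on exactly one other bad line $L_2$. The remaining $q-1$ lines through $z$ are good, so $f(L_1\cup L_2)$ is the union of two lines through $f(z)$. Color each point of $(L_1\cup L_2)\setminus\{z\}$ red or blue according to which of these two lines contains its image. Each color is used $q-1$ times, and both occur on $L_1$ since $L_1$ is bad. Thus $L_1$ has $a$ red and $b$ blue points, and $L_2$ has $b$ red and $a$ blue points, where $a,b\ge1$ and $a+b=q-1$.

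The following lines are bad:
\begin{enumerate}
\item[(a)] $L_1$ and $L_2$;
\item[(b)] the $2ab$ lines joining a point of $L_1$ to a point of $L_2$ of the same color, because the image of such a line contains two points of a line through $f(z)$ but does not contain $f(z)$;
\item[(c)] for $i=1,2$, some line $M_i\ne L_i$ parallel to $L_i$, by Lemma~\ref{class}.
\end{enumerate}
They are distinct, since the lines in (a) and (b) meet both $L_1$ and $L_2$, whereas $M_i$ misses $L_i$. Their number is
\[
2ab+4=2q+2(a-1)(b-1)\ge2q.
\]
This proves the first assertion.

If there are exactly $2q$ bad lines, the list is complete, and we may name the colors so that $b=1$. We may also assume that some red point $v\in L_1$ is not on $M_2$. Indeed, $M_2$ meets $L_1$ only once, so this is automatic if $a\ge2$, and if $a=b=1$ we can interchange the colors. Let $x$ be the blue point of $L_1$, let $y$ be the red point of $L_2$, and let $\tau$ interchange them.

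The plane $P$ and the lines $L_1,L_2$ are good for $f\circ\tau$. The lines in (a) and (b) belong to $S(x,y)$. So by \eqref{same}, the only lines of $P$ which can be bad for $f\circ\tau$ are $M_1$, $M_2$ and the $2q-2$ lines of $P$ in $S(x,y)\setminus\{L_1,L_2\}$. Exactly one of these passes through $v$, namely the line joining $v$ to $y$. By Lemma~\ref{cross} (i), that line is good for $f\circ\tau$. Hence $f\circ\tau$ has fewer than $2q$ bad lines in $P$, and by the first assertion it has none.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main} for $q\ge3$]
Assume that $f$ has at most $T=2(r-1)$ bad lines. Since $f$ is not semi-affine, it has a bad line $L$. There are $r$ parallel classes of lines in $\F_q^n$, and by Lemma~\ref{class} none contains exactly one bad line. So some class consists of good lines. Let $P$ be the plane spanned by $L$ and a line of this class which crosses $L$. Then $P$ contains at least $2q$ bad lines. This follows from Lemma~\ref{twoq} if $P$ is good; if $P$ is bad, Lemma~\ref{plane} gives at least $q^2-q\ge2q$ of them. Since $2q>q+1$, two bad lines of $P$ are parallel.

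Let $L_1,L_2$ be any two distinct parallel bad lines of $P$. Each $L_i$ lies in $(r-1)/q-1$ planes other than $P$. By Lemma~\ref{cross} (ii), it is therefore crossed by at least $r-1-q$ bad lines not contained in $P$. No such line crosses both $L_1$ and $L_2$. Hence
\begin{equation}\label{count}
1\text{-coaffinity}(f)\ge 2q+2(r-1-q)=T,
\end{equation}
and the bound is proved.

Now suppose that equality holds in \eqref{count}. Then $P$ contains exactly $2q$ bad lines and, for every choice of $L_1,L_2$,
\begin{equation}\label{meet}
\text{each bad line not contained in $P$ meets $L_1\cup L_2$.}
\end{equation}
In particular, the other planes parallel to $P$ contain no bad line. They are good by Lemma~\ref{plane}, and so $P$ is good by Lemma~\ref{class}. Lemma~\ref{twoq} now provides a transposition $\tau$ of two points $x,y\in P$ such that $f\circ\tau$ has no bad line in $P$. By \eqref{same}, the $2q$ bad lines of $f$ in $P$ are precisely the $2q$ lines of $P$ in $S(x,y)$.

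Let $w\in P\setminus\{x,y\}$. Among the $q+1\ge4$ directions in $P$, choose one which joins no two of $x,y,w$. The lines through $x$ and $y$ in this direction are distinct, parallel and bad, and they miss $w$. By \eqref{meet}, no bad line meets $P$ in $w$ alone. Thus every bad line not contained in $P$ meets $P$ in $x$ or in $y$, and so all bad lines of $f$ belong to $S(x,y)$.

By \eqref{same}, all bad lines of $f\circ\tau$ also belong to $S(x,y)$. None of them lies in $P$, so there are fewer than $T$. By the bound just proved, $f\circ\tau$ is semi-affine.
\end{proof}

\noindent{\bf Remark}. For $n=2$ and $q>3$, the description of equality in Theorem~\ref{main} answers affirmatively the question at the end of \cite[Section 8]{CHM}. We make no claim about the Threshold Conjecture for other values of $k$.

\section*{Acknowledgment}

The case of Lemma~\ref{class} concerning lines in a plane, and Lemma~\ref{cross} (i), are observations from the proof of \cite[Theorem 8.1]{CHM}, whose method is credited there to W-X.~Ma. Summing over a flat to show that its image is not a flat, as in Section 2, is a familiar device; see, for example, \cite{KB}.

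\end{document}
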